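\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\bc}{\mathfrak c}
\newcommand{\m}{\mathfrak m}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
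\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\up}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Differentiability of $F$-signature]{$F$-signature of pairs: Differentiability, density functions and optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blickle, Schwede and Tucker proved that the $F$-signature $s(R,\Delta,\ba^t)$ of a triple is a Lipschitz function of $t$. We show that, whenever $\ba$ has height at least two, it is continuously differentiable on $[0,\infty)$ and its derivative is Lipschitz away from $0$. If $K_X+\Delta$ is $\QQ$-Cartier, the derivative is Lipschitz on all of $[0,\infty)$. We deduce from the same estimates that the local Hilbert--Kunz density function of such an ideal exists everywhere and is locally Lipschitz. Finally, we show that this regularity is optimal in every height: the second derivative can fail to exist even for an $\m$-primary ideal in a regular local ring of arbitrarily large dimension.
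\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be an $F$-finite normal local domain of dimension $d$ and characteristic $p>0$. Its $F$-signature is the limiting proportion of the rank of $F^e_*R$ that is accounted for by free summands \cite{SVdB,HL,Tuc}. Blickle, Schwede and Tucker \cite{BST12} defined this invariant for triples $(R,\Delta,\ba^t)$, where $\Delta$ is an effective $\RR$-divisor on $X=\Spec R$, $\ba$ is a non-zero ideal, and $t\ge0$. In \cite[Theorems A and B]{BST13} they proved that the \emph{signature function}
\[
t\mapsto s(R,\Delta,\ba^t)
\]
is continuous, indeed Lipschitz, and that it is convex when $\ba$ is principal. For principal ideals it can have corners: if $R$ is regular, the derivative of $s(R,f^t)$ jumps at $t=1$ by the $F$-signature of $R/\gen f$.

The strongest later results on differentiability that we know of are due to Meng and Mukhopadhyay \cite{MM}. For an ideal $J$ such that $\ba+J$ is $\m$-primary, they study
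\begin{equation}\label{eq.h}
h_{\ba,J}(t)=\lim_{e\to\infty}\frac1{p^{ed}}\,\ell\big(R/(\ba^{\up{tp^e}}+J^{[p^e]})\big).
\end{equation}
They also allow more general families of ideals in place of $J^{[p^e]}$, one of which gives $s(R)-s(R,\ba^t)$ when $R$ is Gorenstein. By a convexity argument, they show that these functions have one-sided derivatives on $(0,\infty)$ and are continuously differentiable outside a countable set. The exceptional set is empty for $h_{\m,J}$ in the standard graded case with $d\geq2$, where the derivative is Trivedi's continuous density function \cite{Tri18}. In other directions, Lipschitz continuity has been established for the $F$-signature on the big cone \cite{LP} and for the perfectoid signature of pairs \cite[Theorem 8.17]{CFM}.

The purpose of this paper is to determine how smooth the signature function is. Our main result says that it has no corners at all unless $\ba$ vanishes along a divisor.

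\begin{theoremA}[Corollary \ref{cor.triples}, Theorems \ref{thm.C1} and \ref{thm.fg}]
Suppose that $(R,\Delta,\ba^t)$ is a triple with $\hgt\ba\ge2$. Then
\[
t\mapsto s(R,\Delta,\ba^t)
\]
is continuously differentiable on $[0,\infty)$, and its derivative is Lipschitz on $[\varepsilon,\infty)$ for every $\varepsilon>0$. If $K_X+\Delta$ is $\QQ$-Cartier, or more generally if $\bigoplus_{m\ge0}R(\lfloor-m(K_X+\Delta)\rfloor)$ is a finitely generated $R$-algebra, then the derivative is Lipschitz on $[0,\infty)$.
\end{theoremA}

\noindent The proof gives explicit upper and lower bounds for the second derivative, with constants independent of $\Delta$. The first assertion needs no grading and no $\QQ$-Gorenstein hypothesis, and it holds for arbitrary Cartier subalgebras. In that generality the Lipschitz bound can fail at $0$ (Example \ref{ex.cartier}). We do not know whether it can fail there for a triple.

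In height one, the corners come from the divisorial part of the ideal. The next statement covers every non-principal ideal of height one in a factorial ring.

\begin{theoremB}[Corollary \ref{cor.corners}]
Suppose that $\ba=c\bb$ with $0\ne c\in\m$ and $\hgt\bb\ge2$, and let $t_0>0$. Then the derivative of $s(R,\Delta,\ba^t)$ jumps at $t=t_0$ by the same amount as the derivative of the convex function $u\mapsto s(R,\Delta+u\Div(c),\bb^{t_0})$ jumps at $u=t_0$.
\end{theoremB}

Our method also applies to the functions \eqref{eq.h}. The local Hilbert--Kunz density function is defined in \cite{MM} as a limit, which is shown there to exist outside a countable set. Its existence at every point is left open.

\begin{theoremC}[Theorem \ref{thm.density}]
Suppose that $R$ is an $F$-finite local domain, $\hgt\ba\ge2$, and $\ba+J$ is $\m$-primary. Then the Hilbert--Kunz density function of $(R,\ba,J)$ exists at every point, equals $h'_{\ba,J}$, and is Lipschitz on bounded intervals.
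\end{theoremC}

For $R$ regular, $s(R,\m^t)$ is of class $C^{d-1}$. One might therefore hope to gain a derivative with each unit of height; compare \cite[Question 1]{Tri21}. In the last section we show that nothing is gained beyond height two, even in regular rings.

\begin{theoremD}[Theorem \ref{thm.sharp}]
For every $d\ge2$ and every prime $p\ge d$, there is an $\m$-primary ideal $\ba$ in a $d$-dimensional $F$-finite regular local ring $R$ of characteristic $p$ such that $s(R,\ba^t)$ fails to be twice differentiable at some $t>0$.
\end{theoremD}

\noindent Toric rings give examples in all dimensions $d\geq2$ and all characteristics (Example \ref{ex.segre}).

Convexity arguments bound second differences from one side only. For the other side, we view a second difference as the Euler characteristic of a three-term Koszul complex on two generic elements of $\ba$. One end homology is small because $\hgt\ba\ge2$, and the other is small by a form of Green's hyperplane restriction theorem. This estimate degenerates at $t=0$, where a separate argument is needed.

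\section{The $F$-signature of a triple as a length}\label{sec.prelim}

Throughout, $(R,\m,k)$ is a Noetherian local domain of dimension $d$ and characteristic $p>0$, $\ba\subseteq\m$ is a non-zero ideal, and $q=p^e$. When we speak of a triple, $R$ is also $F$-finite and normal. In that case put
\begin{gather*}
\mathcal C_e^\Delta=\Hom_R\big(F^e_*R(\up{(q-1)\Delta}),R\big),\\
I_e^\Delta=\{r\in R\mid\varphi(F^e_*r)\in\m\text{ for all }\varphi\in\mathcal C^\Delta_e\}\supseteq\m^{[q]}.
\end{gather*}
We use the following formula from \cite[Section 2]{BST13}; the limit exists by \cite{BST12}:
\[
s(R,\Delta,\ba^t)=\lim_{e\to\infty}q^{-d}\,\ell\big(R/(I_e^\Delta:\ba^{\up{tq}})\big).
\]
Let $M_e^\Delta$ be the Matlis dual of $R/I_e^\Delta$. For every ideal $\bb$, duality gives
\begin{equation}\label{eq.dual}
\ell(\bb M^\Delta_e)=\ell\big(R/(I_e^\Delta:\bb)\big),\qquad
\ell(0:_{M^\Delta_e}\bb)=\ell\big(R/(I_e^\Delta+\bb)\big)\le\ell\big(R/(\m^{[q]}+\bb)\big).
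\end{equation}

For a finite set of variables $u$, write $R(u)=R[u]_{\m R[u]}$. This is a flat local extension of dimension $d$ whose maximal ideal is $\m R(u)$, so base change to it preserves lengths. We extend ideals and modules to such rings without changing their names. The formulas \eqref{eq.dual} remain valid for ideals of $R(u)$. Indeed, the dual of an Artinian local ring is characterized as the module with simple socle and the same length as the ring, and both properties are preserved.

\begin{definition}
A sequence $(M_e)$ of $R$-modules of finite length is \emph{controlled} if, for every extension $R'=R(u)$ and all $x,y\in\m R'$, we have
\[
\ell(0:_{M_e}\gen{x,y})=O\big(q^{\dim R'/\gen{x,y}}\big).
\]
Here $x$ or $y$ may be zero, and $e$ may run through any infinite set of positive integers.
\end{definition}

Submodules of the terms of a controlled sequence again form a controlled sequence. By \eqref{eq.dual}, the sequence $(M_e^\Delta)$ is controlled, and the signature function of a triple is an instance of the function $\sigma$ below.

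\begin{setting}\label{set}
Let $(M_e)$ be a controlled sequence such that
\[
\sigma(t)=\lim_{e\to\infty}q^{-d}\,\ell(\ba^{\up{tq}}M_e)
\]
exists for all $t\ge0$. Put $H_e(n)=\ell(\ba^nM_e/\ba^{n+1}M_e)$. Choose non-zero generators $a_1,\dots,a_\mu$ of $\ba$, and form the \emph{generic elements}
\[
f=\sum u_ia_i,\qquad g=\sum v_ia_i\qquad\text{in } R'=R(u_1,\dots,u_\mu,v_1,\dots,v_\mu).
\]
Finally, set
\[
\kappa=\limsup_{e}q^{1-d}\,\ell(0:_{M_e}f),\qquad\beta=\limsup_e q^{2-d}\,\ell(0:_{M_e}\gen{f,g}).
\]
\end{setting}

The number $\kappa$ is always finite. Suppose that $\hgt\ba\ge2$, so that $\mu\geq2$, and let $0\neq x\in\m$. The minimal primes of $xR'$ are extended from height one primes of $R$. These do not contain $\ba$, so their extensions do not contain $f$. Hence
\begin{equation}\label{eq.codim}
\ell(0:_{M_e}\gen{f,x})=O(q^{d-2}).
\end{equation}
The same reasoning over $R(u)$ shows that $\gen{f,g}$ has height two, so $\beta$ is finite as well.

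\begin{lemma}\label{lem.elem}
Let $N$ have finite length, let $x,y\in R$, and let $m\ge1$. Then:
\begin{enumerate}
\item $\ell(N/xN)=\ell(0:_Nx)$;
\item $\ell(0:_Nx^m)\le m\,\ell(0:_Nx)$ and $\ell(0:_N\gen{x^m,y^m})\le m^2\ell(0:_N\gen{x,y})$;
\item $\ell(0:_Nx)-\ell(0:_{yN}x)\le\ell(0:_N\gen{x,y})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is additivity of length. For (b), filter $R/\gen{x^m}$ by $m$ quotients of $R/\gen x$, filter $R/\gen{x^m,y^m}$ by $m^2$ quotients of $R/\gen{x,y}$, and apply $\Hom_R(-,N)$. For (c), multiplication by $y$ maps $(0:_Nx)$ to $(0:_{yN}x)$ with kernel $(0:_N\gen{x,y})$.
\end{proof}

By (a), we have
\begin{equation}\label{eq.Hbound}
H_e(n)\le\ell(\ba^nM_e/f\ba^nM_e)\le\ell(0:_{M_e}f),
\end{equation}
so $\sigma$ is non-increasing and $\kappa$-Lipschitz. This is the continuity argument of \cite{BST13}.

\begin{remark}\label{rem.spread}
If $\bb$ is a reduction of $\ba$, then $\ba^{n+r}\subseteq\bb^n\subseteq\ba^n$ for a fixed $r$. By \eqref{eq.Hbound}, replacing $\ba$ with $\bb$ does not change $\sigma$. Adjoining a variable makes the residue field infinite. Thus, in statements about $\sigma$, we may take $\mu$ to be the analytic spread of $\ba$.
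\end{remark}

\section{Convexity and differentiability of $F$-signature}\label{sec.diff}

The basic example in height two is $R=k[[x,y]]$ with $\ba=\m$, where
\begin{equation}\label{eq.plane}
s(R,\m^t)=\begin{cases}1-t^2/2,&0\le t\le1,\\(2-t)^2/2,&1\le t\le2.\end{cases}
\end{equation}
The second derivative is bounded, but it jumps at $t=1$. In this section we bound the second derivative of $\sigma$ on $(0,\infty)$ in general.

Over a field, the first inequality of the next lemma is Greco's scaled form \cite[Corollary 3.19]{Greco} of Green's hyperplane restriction theorem \cite{Green}. We need it for lengths over a local ring, and give a direct proof.

\begin{lemma}\label{lem.green}
Let $N=\bigoplus_{n\geq0}N_n$ be a graded $R[T_1,\dots,T_\mu]$-module generated by $N_0$, where $\ell(N_0)<\infty$. Put $z=\sum u_iT_i$ and $z'=\sum v_iT_i$. Then, for $n\ge1$,
\begin{align*}
\ell\big((N/zN)_n\big)&\le\frac{\mu-1}{n+\mu-1}\,\ell(N_n),\\
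\ell\big((N/\gen{z,z'}N)_n\big)&\le\frac{\mu-2}{n+\mu-2}\,\ell\big((N/zN)_n\big)\qquad\text{if }\mu\ge2.
\end{align*}
\end{lemma}

\begin{proof}
Let $r=n+\mu-1$, and adjoin the coefficients of $r$ independent generic linear forms $z_1,\dots,z_r$. Any $\mu$ of them are a basis of the module of linear forms. For $I\subseteq\{1,\dots,r\}$ write $z_I=\prod_{i\in I}z_i$. If $|I|<n$, at least $\mu$ indices lie outside $I$, so each $T_jz_I$ is a linear combination of the $z_{I\cup\{i\}}$ with $i\notin I$. By induction, the $z_I$ with $|I|=n$ span the forms of degree $n$.

List the $n$-element subsets as $I_1,I_2,\dots$, and filter $N_n=\sum_jz_{I_j}N_0$ by partial sums. Let $\lambda_j$ be the length of the $j$th quotient. In the induced filtration of $(N/z_iN)_n$, the $j$th quotient is zero if $i\in I_j$, and has length at most $\lambda_j$ otherwise. Each $I_j$ omits exactly $\mu-1$ indices, so
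\[
\sum_{i=1}^r\ell\big((N/z_iN)_n\big)\le(\mu-1)\sum_j\lambda_j=(\mu-1)\,\ell(N_n).
\]
All $r$ terms on the left equal $\ell((N/zN)_n)$, which proves the first inequality.

Now $N/zN$ is a module over $R(u)[T]/\gen z\cong R(u)[T_1,\dots,T_{\mu-1}]$. The image of $z'$ has coefficients $v_i-v_\mu u_i/u_\mu$ for $i<\mu$, and these are independent variables over $R(u,v_\mu)$. So the second inequality follows from the first.
\end{proof}

The upper bound in the next lemma extends the classical fact that the socle of an Artinian quotient of $k[[x,y]]$ bounds the drops in its Hilbert function (cf.~\cite{Iar}).

\begin{lemma}\label{lem.koszul}
Let $M$ have finite length, let $\bb$ be an ideal, and let $x,y\in\bb$. Put $H(n)=\ell(\bb^nM/\bb^{n+1}M)$. Then, for $n\ge1$,
\[
-\ell\left(\frac{\bb^nM}{x\bb^{n-1}M+\bb^{n+1}M}\right)\le H(n-1)-H(n)\le\ell(0:_M\gen{x,y})+\ell\left(\frac{\bb^{n+1}M}{\gen{x,y}\bb^nM}\right).
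\]
\end{lemma}

\begin{proof}
The module on the left is the cokernel of multiplication by $x$ from $\bb^{n-1}M/\bb^nM$ to $\bb^nM/\bb^{n+1}M$, which gives the lower bound. The complex
\[
0\longrightarrow\bb^{n-1}M\xrightarrow{\ (y,-x)\ }(\bb^nM)^{\oplus2}\xrightarrow{\ (x,y)\ }\bb^{n+1}M\longrightarrow0
\]
has Euler characteristic $H(n-1)-H(n)$. This is at most the sum of the lengths of the homology modules at the two ends, which gives the upper bound.
\end{proof}

The lower bound alone extends the convexity theorem of \cite{BST13} to all ideals. This step is a form of the convexity technique of Meng and Mukhopadhyay \cite{MM}.

\begin{proposition}\label{prop.convex}
In Setting \ref{set}, $\sigma(t)$ is a convex function of $t^\mu$. In particular, the one-sided derivatives $D_\pm\sigma$ exist on $(0,\infty)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem.green} to $\gr_\ba(M_e)$, with $T_i$ acting as $a_i$. Together with Lemma \ref{lem.koszul}, it gives
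\begin{equation}\label{eq.lower}
H_e(n-1)-H_e(n)\ge-\frac{\mu-1}{n+\mu-1}\,H_e(n).
\end{equation}
Equivalently, $H_e(n)/\binom{n+\mu-1}{\mu-1}$ is non-increasing in $n$. This says that $\ell(\ba^nM_e)$ is a convex function of $\binom{n+\mu-1}{\mu}$. Take $n=\up{tq}$ and let $e\to\infty$.
\end{proof}

\begin{theorem}\label{thm.C11}
In Setting \ref{set}, suppose that $\hgt\ba\ge2$. Then $\sigma$ is differentiable on $(0,\infty)$, and $\sigma'$ is Lipschitz on $[\varepsilon,\infty)$ for every $\varepsilon>0$. For almost every $t>0$,
\begin{equation}\label{eq.second}
\frac{\mu-1}{t}\,\sigma'(t)\le\sigma''(t)\le\beta+\frac{\mu-2}{t}\,\kappa.
\end{equation}
Moreover, $q^{1-d}H_e(\up{tq})\to-\sigma'(t)$ locally uniformly on $(0,\infty)$.
\end{theorem}

\begin{proof}
For any $M$ of finite length, apply the second inequality of Lemma \ref{lem.green} to $\bigoplus_n\ba^nM$ in degree $n+1$. Since $\ell(\ba^{n+1}M/f\ba^nM)\le\ell(\ba^nM/f\ba^nM)\le\ell(0:_Mf)$, we obtain
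\begin{equation}\label{eq.coker}
\ell\big(\ba^{n+1}M/\gen{f,g}\ba^nM\big)\le\frac{\mu-2}{n+1}\,\ell(0:_Mf)\qquad(n\ge0).
\end{equation}
Combining this with Lemma \ref{lem.koszul} and \eqref{eq.lower} gives, for $n\ge1$,
\begin{equation}\label{eq.discrete}
-\frac{\mu-1}{n}H_e(n)\le H_e(n-1)-H_e(n)\le\ell(0:_{M_e}\gen{f,g})+\frac{\mu-2}{n}\,\ell(0:_{M_e}f).
\end{equation}

Let $\eta_e$ be the piecewise linear function interpolating the values $\eta_e(n/q)=q^{1-d}H_e(n)$. Its slope on $[(n-1)/q,n/q]$ is $q^{2-d}(H_e(n)-H_e(n-1))$. By \eqref{eq.Hbound} and \eqref{eq.discrete}, the $\eta_e$ are uniformly bounded, and uniformly Lipschitz on each $[\varepsilon,\infty)$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence converging locally uniformly on $(0,\infty)$. Any such limit $\eta$ is Lipschitz on each $[\varepsilon,\infty)$, and for $0<t_1<t_2$ it satisfies
\[
\sigma(t_1)-\sigma(t_2)=\lim_e\frac1q\sum_{\up{t_1q}\le n<\up{t_2q}}\eta_e(n/q)=\int_{t_1}^{t_2}\eta(t)\,dt.
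\]
Thus $\sigma$ is differentiable, $\eta=-\sigma'$, and the whole sequence converges. Finally, sum \eqref{eq.discrete} over $t_1q<n\le t_2q$, divide by $q^{d-2}$, and pass to the limit:
\[
\int_{t_1}^{t_2}\frac{\mu-1}t\,\sigma'(t)\,dt\le\sigma'(t_2)-\sigma'(t_1)\le\int_{t_1}^{t_2}\Big(\beta+\frac{\mu-2}t\,\kappa\Big)dt.
\]
This implies \eqref{eq.second}.
\end{proof}

For a triple, \eqref{eq.dual} bounds $\kappa$ and $\beta$ by Hilbert--Kunz multiplicities. Using Remark \ref{rem.spread}, we obtain the following.

\begin{corollary}\label{cor.triples}
Suppose that $(R,\Delta,\ba^t)$ is a triple with $\hgt\ba\ge2$, and put $s(t)=s(R,\Delta,\ba^t)$. Then $s$ is differentiable on $(0,\infty)$, and $s'$ is Lipschitz on each $[\varepsilon,\infty)$. If $\mu$ is the analytic spread of $\ba$ and $f,g\in R'$ are generic elements of a minimal reduction, then almost everywhere
\[
\frac{\mu-1}t\,s'(t)\le s''(t)\le e_{HK}(R'/\gen{f,g})+\frac{\mu-2}t\,e_{HK}(R'/\gen f).
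\]
\end{corollary}

In \eqref{eq.plane}, the lower bound is attained on $(0,1)$ and the upper bound on $(1,2)$. We next turn to ideals of height one.

\begin{corollary}\label{cor.corners}
Suppose that $(R,\Delta,\ba^t)$ is a triple and $\ba=c\bb$, where $0\ne c\in\m$ and $\bb\subseteq\m$ has height at least two. Put $s(t)=s(R,\Delta,\ba^t)$ and fix $t_0>0$. Then the function $\psi(u)=s(R,\Delta+u\Div(c),\bb^{t_0})$ is convex, and
\[
D_+s(t_0)-D_-s(t_0)=D_+\psi(t_0)-D_-\psi(t_0).
\]
\end{corollary}

\begin{proof}
The ideal $I_e^{\Delta+u\Div(c)}$ lies between $(I_e^\Delta:c^{\lfloor u(q-1)\rfloor})$ and $(I_e^\Delta:c^{\up{u(q-1)}})$. As in \eqref{eq.Hbound}, a bounded change in the exponents of $c$ and $\bb$ changes the relevant lengths by $O(q^{d-1})$. Therefore
\[
S(u,t):=s(R,\Delta+u\Div(c),\bb^t)=\lim_eq^{-d}\ell(N),\qquad N=c^{\up{uq}}\bb^{\up{tq}}M_e^\Delta.
\]
In particular $s(t)=S(t,t)$, and $\psi$ is convex by Proposition \ref{prop.convex} applied to $\gen c$.

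Let $f$ be a generic element of $\bb$, let $\varepsilon>0$, and put $m=\up{\varepsilon q}$. Then
\[
\ell(N)-\ell(c^mN)-\ell(\bb^mN)+\ell(c^m\bb^mN)=\ell(0:_Nc^m)-\ell(0:_{\bb^mN}c^m).
\]
This is non-negative. As $f^mN\subseteq\bb^mN$, Lemma \ref{lem.elem} bounds it by $m^2\ell(0:_{M_e^\Delta}\gen{c,f})$. By \eqref{eq.codim}, the mixed second difference of $S$ over any square of side $\varepsilon$ is thus $O(\varepsilon^2)$. So, for small $\varepsilon$ of either sign,
\[
s(t_0+\varepsilon)-s(t_0)=\big(\psi(t_0+\varepsilon)-\psi(t_0)\big)+\big(S(t_0,t_0+\varepsilon)-S(t_0,t_0)\big)+O(\varepsilon^2).
\]
The result follows, because $S(t_0,t)$ is differentiable in $t$ by Corollary \ref{cor.triples}.
\end{proof}

\section{The derivative at the origin}\label{sec.origin}

Near $0$, the estimate \eqref{eq.second} only gives $|\sigma''(t)|\le C/t$, which would allow $\sigma'$ to oscillate. We now rule this out. The proof uses the standard fact that the maximizers of a supermodular function form a lattice; compare the behavior of tidy subgroups in the theory of Willis \cite{Wil}.

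\begin{theorem}\label{thm.C1}
In Setting \ref{set}, suppose that $\hgt\ba\ge2$. Then $\sigma$ is continuously differentiable on $[0,\infty)$. In particular, this holds for the signature function of any triple with $\hgt\ba\geq2$.
\end{theorem}

\begin{proof}
We work over $R'$. For $e\ge j\ge1$, write
\[
M=M_e,\qquad Q=p^{e-j},\qquad J=\gen{f^Q,g^Q},\qquad\theta(N)=\ell(N/JN)\ \text{ for }N\subseteq M.
\]
For a quantity $\xi$ depending on $j$ and $e$, put
\[
\overline L(\xi)=\limsup_{j\to\infty}\limsup_{e\to\infty}\frac{\xi}{Qq^{d-1}},\qquad
\underline L(\xi)=\liminf_{j\to\infty}\liminf_{e\to\infty}\frac{\xi}{Qq^{d-1}}.
\]
By Lemma \ref{lem.elem}, $\ell(M/\gen{f,g}^QM)\le Q\,\ell(0:_Mf)$. Passing to a subsequence in $e$ by a diagonal argument, we may assume that
\[
\gamma_j=\lim_e\frac{\ell(M/\gen{f,g}^QM)}{Qq^{d-1}}\in[0,\kappa]
\]
exists for every $j$. Set $w=\liminf_j\gamma_j$. We will show that $\sigma'(0)=-w=\lim_{t\to0}\sigma'(t)$.

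Call a family of submodules $N=N_{j,e}\subseteq M$ \emph{large} if there is a non-zero $x\in R$, independent of $j$ and $e$, with $x^QM\subseteq N$. Sums and intersections of two large families are large.

\smallskip
\noindent\emph{Step 1: every large family satisfies $\overline L(\theta(N))\le w$.}
Let $b=\ell(0:_MJ)$. Apply Lemma \ref{lem.koszul} to $N$, the ideal $J$, and its two generators. The last term vanishes, so $\theta(J^{n-1}N)\le\theta(J^nN)+b$. Hence $\theta(N)\le\theta(J^nN)+nb$, and summing over $0\le n<r$ gives
\[
r\,\theta(N)\le\ell(N/J^rN)+r^2b.
\]
Since $x^QJ^rM\subseteq J^rN$, we have $\ell(N/J^rN)\le\ell(M/J^rM)+\ell(0:_Mx^Q)$. Also $\gen{f,g}^{(r+1)Q}\subseteq J^r$. Using Lemma \ref{lem.elem}(b), we conclude that
\[
r\,\theta(N)\le\ell\big(M/\gen{f,g}^{(r+1)Q}M\big)+Q\,\ell(0:_Mx)+r^2Q^2\,\ell(0:_M\gen{f,g}).
\]
Fix $i\geq1$, and for $j>i$ take $r=p^{j-i}-1$. Divide by $rQq^{d-1}=(p^{-i}-p^{-j})q^d$. Letting $e\to\infty$ and then $j\to\infty$ gives $\overline L(\theta(N))\le\gamma_i+\beta p^{-i}$. Now take the lower limit in $i$.

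\smallskip
Call a large family \emph{extremal} if $\underline L(\theta(N))\ge w$.

\smallskip
\noindent\emph{Step 2: the family $x^QM$ is extremal for every non-zero $x\in R$.}
The family $M$ is extremal because $J\subseteq\gen{f,g}^Q$. So we may assume $x\in\m$. Since $x^QM\cong M/(0:_Mx^Q)$, the difference $\theta(M)-\theta(x^QM)$ is the length of the image of $(0:_Mx^Q)$ in $M/JM$. It is at most the length of the image in $M/f^QM$. By Lemma \ref{lem.elem},
\[
\theta(M)-\theta(x^QM)\le\ell(M/f^QM)-\ell(x^QM/f^Qx^QM)\le Q^2\,\ell(0:_M\gen{f,x}).
\]
By \eqref{eq.codim}, the right side is at most a constant times $p^{-j}Qq^{d-1}$, and the claim follows.

\smallskip
\noindent\emph{Step 3: the sum of two extremal families is extremal.}
We have $J(N_1+N_2)=JN_1+JN_2$ and $J(N_1\cap N_2)\subseteq JN_1\cap JN_2$. Comparing lengths,
\[
\theta(N_1+N_2)\ge\theta(N_1)+\theta(N_2)-\theta(N_1\cap N_2).
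\]
Step 1 applies to $N_1\cap N_2$, so $\underline L(\theta(N_1+N_2))\ge w+w-w=w$.

\smallskip
\noindent\emph{Step 4: $\sigma$ has right derivative $-w$ at $0$.}
Let $I=\ba^{[Q]}$. For fixed $n\geq0$, the ideal $I^n$ is generated by the $Q$th powers of the monomials of degree $n$ in the $a_i$. By Steps 1--3,
\[
\underline L(\theta(I^nM))=\overline L(\theta(I^nM))=w.
\]
The elements $f^Q=\sum u_i^Qa_i^Q$ and $g^Q=\sum v_i^Qa_i^Q$ are generic elements of $I$ in $R(u^Q,v^Q)$, and the flat extension $R(u^Q,v^Q)\subseteq R'$ preserves lengths. So \eqref{eq.coker} applies to $I$, and gives
\[
0\le\theta(I^nM)-\ell(I^nM/I^{n+1}M)=\ell(I^{n+1}M/JI^nM)\le\frac{\mu Q}{n+1}\,\ell(0:_Mf).
\]
Sum over $0\le n<m$. It follows that $\underline L(\ell(M/I^mM))$ and $\overline L(\ell(M/I^mM))$ both lie within $\mu\kappa(1+\log m)$ of $mw$. Furthermore $\ba^{(m+\mu)Q}\subseteq I^m\subseteq\ba^{mQ}$, so by \eqref{eq.Hbound} the lengths of $M/I^mM$ and $M/\ba^{mQ}M$ differ by at most $\mu Q\,\ell(0:_Mf)$. Writing $\rho(t)=(\sigma(0)-\sigma(t))/t$, we obtain
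\begin{equation}\label{eq.rho}
\limsup_{j\to\infty}\big|\rho(mp^{-j})-w\big|\le\frac{\mu\kappa(2+\log m)}m\qquad\text{for every }m\geq1.
\end{equation}
Since $\rho$ and $-\sigma'$ take values in $[0,\kappa]$, we have $|\rho'(t)|\le\kappa/t$. Thus $\rho$ varies by at most $\kappa/m$ on $[mp^{-j},(m+1)p^{-j}]$. Given $m_0$, every small $t>0$ lies in such an interval with $m_0\le m<pm_0$, and $j\to\infty$ as $t\to0$. Applying \eqref{eq.rho} to these finitely many $m$, and then letting $m_0\to\infty$, we see that $\rho(t)\to w$ as $t\to0$.

\smallskip
\noindent\emph{Step 5: $\sigma'$ is continuous at $0$.}
By \eqref{eq.second}, there is a constant $C$ with $|\sigma''(t)|\le C/t$ almost everywhere on $(0,2]$. So, for $t,\varepsilon\in(0,1)$,
\[
\left|\sigma'(t)-\frac{\sigma((1+\varepsilon)t)-\sigma(t)}{\varepsilon t}\right|\le C\varepsilon.
\]
For fixed $\varepsilon$, the quotient tends to $-w$ as $t\to0$ by Step 4. Hence $\sigma'(t)\to-w$.
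\end{proof}

When we have some control on the generators of $M_e$, the terms in $1/t$ can be removed altogether.

\begin{proposition}\label{prop.lip}
In Setting \ref{set}, suppose that $\hgt\ba\ge2$. Suppose also that there are a non-zero ideal $\bc\subseteq R$, an integer $C$, and integers $m_e\le q$ tending to infinity, such that $\m^{Cq}M_e=0$ and $M_e$ is a quotient of $(\bc^{m_e})^{\oplus C}$. Then $\sigma'$ is Lipschitz on $[0,\infty)$.
\end{proposition}

\begin{proof}
Let $B_1=R'[\bc Y_1,\ba Y_2]$ be the bigraded Rees algebra, and put
\[
B_2=B_1/\gen{fY_2,gY_2},\qquad B_3=B_1/\ba B_1,\qquad B_4=B_3/\gen{fY_2}.
\]
Let $P_i(m,n,j)$ be the length of $(B_i/\m^{j+1}B_i)_{m,n}$. This is the Hilbert function of $\gr_\m(B_i)[Z]$, a standard $\mathbb N^3$-graded algebra over a field, where $Z$ has degree $(0,0,1)$. Hence, for $m,n,j\gg0$, it is a polynomial of total degree at most $\dim\gr_\m(B_i)[Z]-3\le\dim B_i-2$; see \cite[Section 4]{HHRT}. Since $B_1$ is a domain of dimension at most $d+2$, we get $\deg P_1\le d$ and $\deg P_3\le d-1$.

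For fixed $m$ and $j$, Lemma \ref{lem.green} gives
\[
0\le n^2P_2\le\mu^2P_1\qquad\text{and}\qquad0\le nP_4\le\mu P_3.
\]
As these hold for all large $m,n,j$, the polynomials $P_2$ and $P_4$ have degree at most $d-2$.

The surjection $(\bc^{m_e})^{\oplus C}\to M_e$ induces compatible surjections $(\bc^{m_e}\ba^n)^{\oplus C}\to\ba^nM_e$, whose targets are killed by $\m^{Cq}$. Lemma \ref{lem.koszul} therefore yields
\[
-C\,P_4(m_e,n,Cq)\le H_e(n-1)-H_e(n)\le\ell(0:_{M_e}\gen{f,g})+C\,P_2(m_e,n+1,Cq).
\]
For a suitable fixed $n_0$, both bounds are $O(q^{d-2})$ uniformly in $n_0\le n\le q$. By Theorem \ref{thm.C11}, $\sigma'$ is Lipschitz on $(0,1]$ as well as on $[1,\infty)$. It is continuous at $0$ by Theorem \ref{thm.C1}.
\end{proof}

\begin{theorem}\label{thm.fg}
Suppose that $(R,\Delta,\ba^t)$ is a triple with $\hgt\ba\ge2$, and that the $R$-algebra $\mathcal R=\bigoplus_{m\ge0}R(\lfloor-m(K_X+\Delta)\rfloor)$ is finitely generated. Then the derivative of $s(R,\Delta,\ba^t)$ is Lipschitz on $[0,\infty)$.
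\end{theorem}

\begin{proof}
Reduction modulo $\m$ defines an $F^e_*R$-linear map
\[
\mathcal C_e^\Delta\longrightarrow\Hom_k\big(F^e_*(R/I_e^\Delta),k\big)\cong F^e_*M_e^\Delta.
\]
By the definition of $I_e^\Delta$, the functionals in its image have zero common kernel, so the map is surjective. Duality for Frobenius gives
\[
\mathcal C_e^\Delta\cong F^e_*R\big((1-q)K_X-\up{(q-1)\Delta}\big)=F^e_*\mathcal R_{q-1}.
\]
Thus $M^\Delta_e$ is a quotient of $\mathcal R_{q-1}$.

Let $r$ be a common multiple of the degrees of a finite set of homogeneous generators of $\mathcal R$. Then $\mathcal R$ is finite over $R[\mathcal R_r]$, so $\mathcal R_m=\mathcal R_r\mathcal R_{m-r}$ for $m\gg0$. Hence $\mathcal R_{q-1}=(\mathcal R_r)^{m_e}\mathcal R_{i_e}$ with $i_e$ bounded, $m_e\le q$, and $m_e\to\infty$. The fractional ideal $\mathcal R_r$ is isomorphic to a non-zero ideal $\bc$. Finally, $M_e^\Delta$ is killed by $\m^{[q]}$, which contains $\m^{Cq}$ once $C$ is at least the number of generators of $\m$. So Proposition \ref{prop.lip} applies.
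\end{proof}

\begin{remark}\label{rem.cartier}
Corollary \ref{cor.triples} and Theorem \ref{thm.C1} use only the existence of the limit and the inclusion $\m^{[q]}\subseteq I_e^\Delta$. They therefore hold for the function $s(R,\mathcal D,\ba^t)$ attached in \cite{BST12,BST13} to any Cartier subalgebra $\mathcal D$, with $e$ restricted to the degrees where $\mathcal D_e\ne0$.
\end{remark}

\section{Relation with Hilbert--Kunz density functions}\label{sec.HK}

We now apply these results to $M_e=R/J^{[q]}$. Here $M_e$ is cyclic but its dual need not be, so the estimate \eqref{eq.dual} is no longer available.

\begin{lemma}\label{lem.HK}
If $J$ is $\m$-primary, the sequence $M_e=R/J^{[q]}$ is controlled.
\end{lemma}

\begin{proof}
Replacing $R$ by $R(u)$, we may take $x,y\in\m$. Let $N=R/\gen{x,y}$ and $r=\dim N$. The Koszul complex of $x,y$ on $M_e$ has Euler characteristic zero, so $\ell(0:_{M_e}\gen{x,y})\le\ell(H_1(x,y;M_e))$. Comparing Koszul relations with all relations on $x,y$ gives an exact sequence
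\[
H_1(x,y;R)\otimes_RM_e\longrightarrow H_1(x,y;M_e)\longrightarrow\Tor_1^R(N,M_e)\longrightarrow0.
\]
The first term has length $O(q^r)$, since $H_1(x,y;R)$ is a finitely generated $N$-module.

Choose generators $z_1,\dots,z_m$ of $J$ such that $z_1,\dots,z_r$ is a system of parameters for $N$. The last term is a quotient of $H_1(z_1^q,\dots,z_m^q;N)$. Let $\tau(\cdot)$ denote the total length of the Koszul homology of a sequence on $N$. By the usual long exact sequences, appending an element at most doubles $\tau$, and $\tau(ab,\dots)\le\tau(a,\dots)+\tau(b,\dots)$. Hence $\tau(z_1^q,\dots,z_m^q)\le2^{m-r}q^r\tau(z_1,\dots,z_r)$, as required.
\end{proof}

For an $F$-finite local domain, the limit \eqref{eq.h} exists by \cite[Theorem A]{MM}. Non-positive powers of $\ba$ are taken to be $R$, so $h_{\ba,J}(t)=0$ for $t\le0$. The density function of \cite{MM} is the limit in the following statement, wherever it exists.

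\begin{theorem}\label{thm.density}
Suppose that $R$ is an $F$-finite local domain, $\hgt\ba\ge2$, and $\ba+J$ is $\m$-primary. Then $h_{\ba,J}$ is differentiable on $\RR$, its derivative is Lipschitz on bounded intervals, and for every $t\in\RR$,
\[
\lim_{e\to\infty}\frac1{q^{d-1}}\,\ell\left(\frac{\ba^{\up{tq}}+J^{[q]}}{\ba^{\up{tq}+1}+J^{[q]}}\right)=h'_{\ba,J}(t).
\]
\end{theorem}

\begin{proof}
For an integer $r\geq1$ and $t\le r-1$, replacing $J$ by $J+\ba^r$ changes none of the lengths involved. So we may assume that $J$ is $\m$-primary. Take $M_e=R/J^{[q]}$, so that $h_{\ba,J}(t)=\sigma(0)-\sigma(t)$ for $t\geq0$. By Lemma \ref{lem.HK} and Proposition \ref{prop.lip} with $\bc=R$, the function $\sigma'$ is Lipschitz on $[0,\infty)$. Since
\[
\ell\big(R/(\ba^n+J^{[q]})\big)\le n^2\,\ell\big(R'/(\gen{f,g}+J^{[q]})\big)=O(n^2q^{d-2}),
\]
we have $\sigma'(0)=0$, so $h_{\ba,J}$ is differentiable across $0$. The same estimate with $n=1$ proves the limit formula at $t=0$. The formula is trivial for $t<0$, and for $t>0$ it is the last assertion of Theorem \ref{thm.C11}.
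\end{proof}

\section{Second derivatives}\label{sec.sharp}

We conclude by showing that no hypothesis on the height of $\ba$ forces the second derivative to exist. If singular rings are allowed, this can be read off from the known description of Frobenius splittings of toric rings.

\begin{example}\label{ex.segre}
Let $R$ be the local ring at the vertex of the cone over the Segre embedding of $(\mathbb P^1_{\FF_p})^{d-1}$, where $d\geq2$. The monomials of degree $j$ are the products $\prod_ix_i^{\alpha_i}y_i^{j-\alpha_i}$. The ring $R/I_e$ has a basis consisting of those with all exponents less than $q$; see \cite{VK}. Each of these divides the monomial with all exponents equal to $q-1$, so $R/I_e$ is Gorenstein, and hence self-dual. Its piece of degree $j\le2q-2$ has dimension $\min(j+1,2q-1-j)^{d-1}$. Therefore
\[
s(R,\m^t)=\int_t^2\min(x,2-x)^{d-1}\,dx\qquad(0\le t\le2),
\]
which is not twice differentiable at $t=1$.
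\end{example}

To obtain examples in regular rings, we use the quotient map $(\mathbb P^1)^n\to\mathbb P^n$ by the symmetric group, which is branched along the discriminant. Fix $n\ge2$ and a prime $p>n$. Let $S=\FF_p[x_0,\dots,x_n]$, $\m=\gen{x_0,\dots,x_n}$ and $A=S/\m^{[q]}$. Let $\delta\in S$ be the discriminant of $x_0T^n+x_1T^{n-1}+\dots+x_n$, a form of degree $2n-2$. Recall that $A$ is Gorenstein with socle degree $(n+1)(q-1)$, and that its Hilbert function is symmetric and unimodal.

\begin{lemma}\label{lem.disc}
Multiplication by $\delta^{(q-1)/2}$ is a bijection $S_{q-1}=A_{q-1}\to A_{n(q-1)}$.
\end{lemma}

\begin{proof}
The two spaces have the same dimension. For $a,b\in S_{q-1}$, let $[a,b]$ be the coefficient of $(x_0\cdots x_n)^{q-1}$ in $ab\,\delta^{(q-1)/2}$. It suffices to show that this pairing is non-degenerate.

Set $x_0=1$, and identify $x_1,\dots,x_n$ with the elementary symmetric polynomials in $y_1,\dots,y_n$. Let $W$ be the space of polynomials of degree at most $q-1$ in each $y_i$. Then $S_{q-1}$ becomes the subspace of symmetric elements of $W$. If $V$ is the Vandermonde determinant, with a suitable sign, then $\delta=V^2$ and $dx=V\,dy$, where $dx$ and $dy$ denote the standard top forms.

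Let $\mathsf C^e$ be the $e$th iterate of the Cartier operator on top forms. It satisfies $\mathsf C^e(h^q\omega)=h\,\mathsf C^e(\omega)$. It sends $\prod x_i^{q\gamma_i+q-1}\,dx$ to $\prod x_i^{\gamma_i}\,dx$, and kills all other monomial multiples of $dx$. It is compatible with the separable extension $\FF_p(x)\subseteq\FF_p(y)$, where it is given by the same rule in the $y_i$. Since $ab\,\delta^{(q-1)/2}$ has degree less than $n(q-1)+q$ in the $x_i$,
\[
[a,b]\,dx=\mathsf C^e\big(ab\,\delta^{(q-1)/2}dx\big)=\mathsf C^e(ab\,V^qdy)=V\,\mathsf C^e(ab\,dy).
\]
Since $ab$ has degree less than $2q-1$ in each $y_i$, it follows that $[a,b]$ is the coefficient of $(y_1\cdots y_n)^{q-1}$ in $ab$. That coefficient defines a non-degenerate pairing on $W$, invariant under the symmetric group. As $p$ does not divide $n!$, averaging shows that its restriction to the invariants is non-degenerate.
\end{proof}

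The case $d=2$ of Theorem D is \eqref{eq.plane}. The next theorem treats $d=n+1\geq3$.

\begin{theorem}\label{thm.sharp}
Let $p>n\ge2$, let $R=S_\m$, and let $\ba=\delta\,\m^2+\m^{2n+1}$. Then $s(R,\ba^t)$ is not twice differentiable at $t=1/2$.
\end{theorem}

\begin{proof}
Here $I_e=\m^{[q]}$ and $M_e\cong A$. Note that $\ba\subseteq\m^{2n}$, and consider
\[
E(t)=s(R,\m^{2nt})-s(R,\ba^t)=\lim_e\frac{\ell(\m^{2nN}A/\ba^NA)}{q^{n+1}},\qquad N=\up{tq}.
\]
The function $s(R,\m^{2nt})=\vol\{y\in[0,1]^{n+1}\mid\sum y_i\ge2nt\}$ is of class $C^n$. So it suffices to show that $E$ is not twice differentiable at $1/2$.

We claim that $\ba^NA=\m^{2nN}A$ for all $N\ge(q-1)/2$. For $N=(q-1)/2$ this follows from Lemma \ref{lem.disc}, since $\ba^N\supseteq\delta^N\m^{q-1}$. The lemma also shows that every homogeneous element of $A$ of degree at least $n(q-1)$ is a multiple of $\delta$. So, if the claim holds for $N$, then
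\[
\ba^{N+1}A\supseteq\delta\,\m^{2nN+2}A=\m^{2n(N+1)}A.
\]
This proves the claim. Consequently $E(t)=0$ for $t\ge1/2$.

Now let $1/4\le t<1/2$ and $N=\up{tq}$. We have
\[
\ba^N=\sum_{j=0}^N\delta^{N-j}\,\m^{2N+(2n-1)j},
\]
where the $j$th summand is generated in degree $2nN+j$. Let $0\le i\le(q-1-2N)/(2n-1)$; in particular $i\le N$. Every form of degree $2nN+i$ in $\ba^N$ is divisible by $\delta^{N-i}$, so
\[
\dim(\ba^NA)_{2nN+i}\le\dim S_{2N+(2n-1)i}.
\]
On the other hand, $q-1\le2nN+i\le n(q-1)$, so $\dim A_{2nN+i}\ge\dim S_{q-1}$ by symmetry and unimodality. Summing over $i$ and letting $e\to\infty$, we find
\[
E(t)\ge\frac1{(2n-1)\,n!}\int_{2t}^1(1-z^n)\,dz\ge\frac{(1-2t)^2}{2(2n-1)\,n!}.
\]
If $E$ were twice differentiable at $1/2$, its vanishing to the right of $1/2$ would force $E(t)=o((1-2t)^2)$. This contradicts the last inequality.
\end{proof}

Finally, for general Cartier subalgebras the two results in Remark \ref{rem.cartier} cannot be improved to a Lipschitz bound at the origin.

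\begin{example}\label{ex.cartier}
Let $R=\FF_p[[x,y]]$ and $Z=\{0,\frac12,\frac13,\frac14,\dots\}$. Let $U$ be the union of the quadrants $(c,\frac12-c)+\RR^2_{\ge0}$ for $c\in Z$. For $e\geq1$, let $\bb_e$ be generated by the monomials with exponent in $qU$. Since $\bb_e^{[p]}\subseteq\bb_{e+1}$, the modules $\mathcal D_e=\Hom_R(F^e_*R,R)\cdot F^e_*\bb_e$, together with $\mathcal D_0=R$, form a Cartier subalgebra. Counting the monomials of $\m^{\up{tq}}\bb_e$ outside $\m^{[q]}$ gives
\[
s(R,\mathcal D,\m^t)=\vol\{(a,b)\in U\cap[0,1]^2\mid a+b\ge\tfrac12+t\}.
\]
For small $t$, the negative of the derivative is the measure of $Z+[0,t]$. This tends to $0$ with $t$. It is at least $\sqrt t/2$, because $Z+[0,t]$ contains the interval $[0,1/\up{t^{-1/2}}]$. So the derivative is not Lipschitz at $0$.
\end{example}

For triples, the corresponding point remains open.

\begin{question}
Does Theorem \ref{thm.fg} hold without the finite generation hypothesis?
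\end{question}

\end{document}
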